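# Rigidity of box spaces without fundamental groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delabie and Khukhro proved that the coarse geometry of a box space of a finitely presented group determines, up to isomorphism, almost all of the subgroups used to build it. We give a short, self-contained proof. It writes down the isomorphisms directly, using the fact that a short element of a deep subgroup is trivial. It needs no fundamental group, no Hopf property, no compactness argument and no quasi-isometry invariance of finite presentability.

## 1. Introduction

A *filtration* of a finitely generated group $G$ is a sequence $N_1\supseteq N_2\supseteq\cdots$ of finite index normal subgroups with trivial intersection. It is *strict* if no term is repeated. The *box space* $\Box_{(N_i)}G$ is the disjoint union of the Cayley graphs of the groups $G/N_i$, taken with respect to a fixed finite generating set of $G$. The distance between two distinct components is the sum of their diameters.

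A map $\phi$ between metric spaces is a *coarse equivalence* if every point of the target is within a fixed distance of its image and
$$\rho_-(d(x,x'))\le d(\phi(x),\phi(x'))\le\rho_+(d(x,x'))$$
for some functions $\rho_\pm$ tending to infinity. An *almost permutation* of $\mathbb N$ is a bijection $f$ between two cofinite subsets of $\mathbb N$. It has *bounded displacement* if $|f(i)-i|$ is bounded.

**Theorem** (Delabie–Khukhro [DK, Theorem 1.5]). *Let $G$ be finitely presented and $H$ finitely generated, with filtrations $(N_i)$ and $(M_i)$ such that $\Box_{(N_i)}G$ and $\Box_{(M_i)}H$ are coarsely equivalent. Then there is an almost permutation $f$ of $\mathbb N$ such that $N_i\cong M_{f(i)}$ for every $i$ in its domain. If at least one of the filtrations is strict, $f$ has bounded displacement.*

Strictness is implicit in [DK]. Bounded displacement is quoted there from Khukhro and Valette, who prove it when both filtrations are strict [KV, Proposition 1]. Section 5 shows that this clause is false if repetitions are allowed in both filtrations. So the statement above is the theorem at full strength.

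### Previous work

The proof in [DK] uses the coarse fundamental group $A_{1,r}$ of [BKLW, BCW]. It has four parts.

1. **Matching.** The coarse equivalence is split into uniform quasi-isometries between components, by quoting [KV].
2. **Finite presentability of $H$.** A diagonal argument shows that $G$ and $H$ are quasi-isometric [KV, Theorem 7]. Quasi-isometry invariance of finite presentability is then invoked.
3. **Homomorphisms.** Discrete homotopies of paths are developed and used to prove that $A_{1,r}(G/N_i)\cong N_i$ for suitable $r$. Quasi-isometries are shown to induce surjections between such groups at different scales.
4. **Injectivity.** This is deduced from Mal'cev's theorem that finitely generated residually finite groups are Hopfian.

Vigolo [V] and Fisher, Nguyen and van Limbeek [FNvL] developed the method for warped cones. Vigolo gives a criterion for the induced map to be an isomorphism [V, §3], which can replace part 4. He also relates finite presentability to the stability of discrete fundamental groups under change of scale. These arguments still construct the invariant, compute it, and follow it through changes of scale. I know of no earlier proof of the theorem that avoids this.

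### What is new

The contribution of this paper is a direct replacement for parts 2–4.

- Part 3 becomes a product formula for the homomorphism (Lemma 1).
- Part 4 becomes an induction on word length (Lemma 2).
- Part 2 is no longer an input. It follows from the construction in the last paragraph of Section 4.

For completeness we also reprove part 1, following [KV] (Lemma 3). The proof therefore quotes no result from the papers above. Section 5, which the proof does not need, adds a converse and the example concerning strictness.

The tools have classical models. Lemmas 1 and 2 are discrete analogues of the existence and uniqueness of lifts to a covering space. The truncated presentation in Section 4 is a standard device, called the $k$-universal cover in [dlST].

### Conventions

Each group has a fixed finite symmetric generating set, and its quotients carry the image of that set. We write $|g|$ for word length and $d(g,g')=|g^{-1}g'|$. A map between groups is $L$-Lipschitz as soon as it sends adjacent elements to elements at distance at most $L$. For $N\lhd G$, put
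$$\operatorname{sys}(N)=\inf\{|n|:n\in N,\ n\ne1\}.$$
Balls are finite, so $\operatorname{sys}(N_i)\to\infty$ along any filtration.

For $r\ge2$, call $G$ *$r$-presented* if any two words representing the same element are related by insertions and deletions of words of length at most $r$ that represent $1$. A group is finitely presented exactly when it is $r$-presented for some $r$.

For $L\geq 1$, an *$L$-equivalence* between two groups is a pair of $L$-Lipschitz maps $\phi,\psi$ in opposite directions, both sending $1$ to $1$, such that $\psi\phi$ and $\phi\psi$ move every point by at most $L$.

## 2. Two lemmas on lifts

Let $N\lhd G$ and $M\lhd H$, and let $\phi:G/N\to H/M$ be a map with $\phi(1)=1$. A *lift* of $\phi$ is a map $\Phi:G\to H$ with $\Phi(1)=1$ and $\Phi(g)M=\phi(gN)$ for all $g$. Every lift sends $N$ into $M$.

**Lemma 1.** *Suppose that $G$ is $r$-presented, $\phi$ is $L$-Lipschitz, and $\operatorname{sys}(M)>Lr$. Then $\phi$ has an $L$-Lipschitz lift $\Phi$ such that*
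$$\Phi(ng)=\Phi(n)\Phi(g)\qquad(n\in N,\ g\in G).$$
*In particular, $\Phi$ restricts to a homomorphism $N\to M$.*

*Proof.* Let $G$ and $H$ act on their quotients by right multiplication. For each $x\in G/N$ and each generator $s$ of $G$, choose $c(x,s)\in H$ of length at most $L$ with $\phi(xs)=\phi(x)c(x,s)$. For a word $w=s_1\cdots s_m$, put
$$c(x,w)=c(x,s_1)\,c(xs_1,s_2)\cdots c(xs_1\cdots s_{m-1},s_m).$$
Then
$$\phi(xw)=\phi(x)\,c(x,w),\qquad c(x,vw)=c(x,v)\,c(xv,w).\tag{1}$$

Suppose that $w$ has length at most $r$ and represents $1$. The first identity gives $c(x,w)\in M$. This element has length at most $Lr$, so it is trivial. By the second identity, inserting or deleting such a $w$ in a word does not change $c$. Hence $c(x,\cdot)$ is well defined on $G$.

Set $\Phi(g)=c(1,g)$. By the first identity, $\Phi$ is a lift. The second gives $\Phi(gs)=\Phi(g)c(gN,s)$, so $\Phi$ is $L$-Lipschitz. It also gives $\Phi(ng)=\Phi(n)\Phi(g)$ for $n\in N$. ∎

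**Lemma 2.** *Let $(\phi,\psi)$ be an $L$-equivalence between $G/N$ and $H/M$, with $L$-Lipschitz lifts $\Phi$ and $\Psi$. If $\operatorname{sys}(N)>(L+1)^2$, then $\Psi\Phi$ moves every point of $G$ by at most $L$ and fixes $N$ pointwise.*

*Proof.* Put $u(g)=g^{-1}\,\Psi(\Phi(g))$, so that $u(1)=1$. We show that $|u(g)|\le L$ by induction on $|g|$.

If the bound holds at a neighbour of $g$, then $|u(g)|\le1+L+L^2$, since $\Psi\Phi$ is $L^2$-Lipschitz. Since $\psi\phi$ moves $gN$ by at most $L$, the coset $u(g)N$ contains an element $v$ with $|v|\le L$. Now $v^{-1}u(g)\in N$ has length at most $(L+1)^2$, so it is trivial. Thus $u(g)=v$, which completes the induction.

For $n\in N$, the element $u(n)$ lies in $N$ and has length at most $L$, so it is trivial. ∎

## 3. Matching the components

The next lemma is essentially [KV, Lemma 1 and Proposition 1].

**Lemma 3.** *Let $G$ and $H$ be infinite finitely generated groups with coarsely equivalent box spaces $X=\bigsqcup X_i$ and $Y=\bigsqcup Y_j$, where $X_i=G/N_i$ and $Y_j=H/M_j$. Then there are a constant $L$ and an almost permutation $f:A\to B$ such that $X_i$ and $Y_{f(i)}$ are $L$-equivalent for all $i\in A$. If either filtration is strict, $f$ has bounded displacement.*

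*Proof.* Let $\phi:X\to Y$ be a coarse equivalence. Choose $\psi:Y\to X$ so that $\phi\psi$ moves points by at most some constant $D$. Then
$$\rho_-(d(\psi(y),\psi(y')))\le d(y,y')+2D,\qquad \rho_-(d(\psi\phi(x),x))\le D.$$
So there is $C\ge1$ such that

- (a) $\phi$ and $\psi$ send adjacent vertices to points at distance at most $C$;
- (b) $\psi\phi$ and $\phi\psi$ move every point by at most $C$.

*The matching.* The diameters of the components tend to infinity. So balls are finite, and all but finitely many components are *isolated*, meaning at distance greater than $C$ from all the others. By (b), $\phi$ and $\psi$ have finite fibres. Hence, for large $i$, the set $\phi(X_i)$ meets only isolated components. By (a) it lies in a single component $Y_{f(i)}$, and $f(i)\to\infty$ because fibres are finite. Likewise $\psi(Y_j)\subseteq X_{f'(j)}$ for large $j$, with $f'(j)\to\infty$.

By (b), the sets $A=\{i:f'(f(i))=i\}$ and $B=\{j:f(f'(j))=j\}$ are cofinite. The map $f$ restricts to a bijection $A\to B$.

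*Base points.* For $i\in A$, the restrictions $\phi_i:X_i\to Y_{f(i)}$ and $\psi_i:Y_{f(i)}\to X_i$ are $C$-Lipschitz and satisfy (b). Put $a=\phi_i(1)$ and replace them by $x\mapsto a^{-1}\phi_i(x)$ and $y\mapsto\psi_i(ay)$. Now $\phi_i(1)=1$ and $|\psi_i(1)|\le C$. Redefining $\psi_i(1)$ to be $1$ gives an $L$-equivalence with $L=2C$.

*Displacement.* Let $K$ bound the sizes of the balls of radius $L$ in $G$ and $H$. The fibres of $\phi_i$ and $\psi_i$ have at most $K$ elements. So if $i,j\in A$ and $f(j)\le f(i)$, then
$$|X_j|\le K|Y_{f(j)}|\le K|Y_{f(i)}|\le K^2|X_i|.$$
By symmetry we may assume that $(N_i)$ is strict. Then $|X_i|$ at least doubles at each step, so with $b=2\log_2K$ we have
$$f(j)\le f(i)\ \Longrightarrow\ j\le i+b.$$
Thus the set $E_i=\{j\in A:f(j)\le f(i)\}$ lies in $[1,i+b]$. Exchanging $i$ and $j$ shows that it contains every $j\in A$ with $j<i-b$. Also, $f$ maps $E_i$ bijectively onto $B\cap[1,f(i)]$. Since $A$ and $B$ are cofinite, $|E_i|$ differs by a bounded amount from both $i$ and $f(i)$. ∎

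## 4. Proof of the theorem

If either group is finite, both box spaces are bounded. Then both groups are finite, $N_i$ and $M_i$ are trivial for large $i$, and $f(i)=i$ works. So assume that both groups are infinite, and take $f$ and $L$ from Lemma 3. It suffices to prove $N_i\cong M_{f(i)}$ for large $i$, since we may remove finitely many indices from the domain of $f$.

Let $G$ be $r$-presented and put $k=\max\{Lr,(L+1)^2\}$. Let $\widehat H$ be the group with the same generators as $H$ whose defining relators are the words of length at most $k$ that are trivial in $H$. This group is $k$-presented. Let $p:\widehat H\to H$ be the natural surjection and put $\widehat M_j=p^{-1}(M_j)$. Then $\widehat H/\widehat M_j=H/M_j$, with the same metric.

If $\operatorname{sys}(M_j)>k$, then $\operatorname{sys}(\widehat M_j)>k$. Indeed, a word of length at most $k$ representing an element of $\widehat M_j$ is trivial in $H$, so it is a defining relator of $\widehat H$. Hence, for all large $i$,
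$$\operatorname{sys}(\widehat M_{f(i)})>k\qquad\text{and}\qquad\operatorname{sys}(N_i)>Lk.$$
For these $i$, Lemmas 1 and 2 apply in both directions to the $L$-equivalence between $G/N_i$ and $\widehat H/\widehat M_{f(i)}$. They give $L$-Lipschitz lifts $\Phi_i:G\to\widehat H$ and $\Psi_i:\widehat H\to G$ that restrict to mutually inverse isomorphisms between $N_i$ and $\widehat M_{f(i)}$.

Finally, let $h\in\ker p$. It lies in every $\widehat M_j$, so $\Psi_i(h)$ is an element of $N_i$ of length at most $L|h|$. For $i$ large enough this forces $\Psi_i(h)=1$, and then $h=\Phi_i(\Psi_i(h))=1$. So $p$ is an isomorphism, and $N_i\cong\widehat M_{f(i)}\cong M_{f(i)}$ for all large $i$. ∎

## 5. Two complements

### A converse

The isomorphisms above come with equivariant quasi-isometries, and this extra information characterises coarse equivalence.

**Corollary.** *Let $G$ be finitely presented and $H$ finitely generated, both infinite, with filtrations $(N_i)$ and $(M_i)$. The box spaces are coarsely equivalent if and only if there are an almost permutation $f$, isomorphisms $\alpha_i:N_i\to M_{f(i)}$, and quasi-isometries $\Phi_i:G\to H$ with constants independent of $i$, such that*
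$$\Phi_i(ng)=\alpha_i(n)\Phi_i(g)\qquad(n\in N_i,\ g\in G).$$

*Proof.* The maps $\Phi_i$ of Section 4 have these properties, by Lemmas 1 and 2.

Conversely, each such $\Phi_i$ descends to a map $\phi_i:G/N_i\to H/M_{f(i)}$. We have
$$d(gN_i,g'N_i)=\min_{n\in N_i}d(g,ng'),\qquad d(\phi_i(gN_i),\phi_i(g'N_i))=\min_{n\in N_i}d(\Phi_i(g),\Phi_i(ng')).$$
So the $\phi_i$ are quasi-isometries with uniform constants. In particular, the diameters of matched components bound each other by a fixed affine function, and hence so do the distances between components. The $\phi_i$ therefore combine into a quasi-isometry between cofinite subsets of the two box spaces. The inclusions of these subsets are coarse equivalences. ∎

### Bounded displacement fails if both filtrations have repetitions

Let $G=H$ be the integer Heisenberg group, that is, $\mathbb Z^3$ with the product
$$(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+xy').$$
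It is finitely presented, and the commutator of the two elements shown is $(0,0,xy'-x'y)$.

If $a,b,c$ are positive integers and $c$ divides $a$ and $b$, then $\Gamma(a,b,c)=a\mathbb Z\times b\mathbb Z\times c\mathbb Z$ is a normal subgroup of finite index. Its commutator subgroup has index $ab/c$ in its centre, so $ab/c$ is an isomorphism invariant. For $j\ge1$ and $q=4^j$, put
$$P_j=\Gamma(q,2q,q),\qquad Q_j=\Gamma(2q,2q,q),\qquad P_j'=\Gamma(2q,2q,2q).$$
Then $P_j\supset Q_j\supset P'_j\supset P_{j+1}$, and these groups have trivial intersection. The invariant equals $2^{2j+1}$ for $P_j$ and $P'_j$, and $2^{2j+2}$ for $Q_j$.

Define two filtrations by concatenating blocks of length $2j$, for $j=1,2,\dots$

- The $j$th block of $(N_i)$ is $j$ copies of $P_j$ followed by $j$ copies of $Q_j$.
- The $j$th block of $(M_i)$ is $j$ copies of $Q_j$ followed by $j$ copies of $P'_j$.

The map $\delta(x,y,z)=(2x,y,2z)$ is an isomorphism of $G$ onto a subgroup of index $4$, so it is a quasi-isometry of $G$. It carries $P_j$ onto $P'_j$. Match the copies of $P_j$ with those of $P'_j$ using $\delta$, and match the copies of $Q_j$ using the identity. By the Corollary, the two box spaces are coarsely equivalent.

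However, the only terms of $(M_i)$ isomorphic to $P_j$ are the copies of $P'_j$. So any almost permutation $f$ with $N_i\cong M_{f(i)}$ moves the first index of the $j$th block by at least $j$, for all large $j$.

## References

Statement numbers refer to the arXiv versions.

[BCW] H. Barcelo, V. Capraro and J. A. White, *Discrete homology theory for metric spaces*, Bull. Lond. Math. Soc. 46 (2014).

[BKLW] H. Barcelo, X. Kramer, R. Laubenbacher and C. Weaver, *Foundations of a connectivity theory for simplicial complexes*, Adv. in Appl. Math. 26 (2001).

[DK] T. Delabie and A. Khukhro, *Coarse fundamental groups and box spaces*, arXiv:1701.02919.

[dlST] M. de la Salle and R. Tessera, *Characterizing a vertex-transitive graph by a large ball*, arXiv:1508.02247.

[FNvL] D. Fisher, T. Nguyen and W. van Limbeek, *Rigidity of warped cones and coarse geometry of expanders*, arXiv:1710.03085.

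[KV] A. Khukhro and A. Valette, *Expanders and box spaces*, arXiv:1509.01394.

[V] F. Vigolo, *Discrete fundamental groups of warped cones and expanders*, arXiv:1710.04955.
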